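\documentclass[reqno]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\C}{{\mathbb C}}
\newcommand{\D}{{\mathbb D}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\cU}{{\mathcal U}}
\newcommand{\fc}{{\mathfrak c}}
\newcommand{\fd}{{\mathfrak d}}
\newcommand{\ran}{\operatorname{ran}}
\newcommand{\dv}{\operatorname{div}}

\begin{document}

\title[A converse to Abrahamse's theorem]{A converse to Abrahamse's
interpolation theorem and its constrained analogues}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Nevanlinna-Pick interpolation on a finitely-connected domain, and
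interpolation on the disk subject to finitely many constraints such as
$f'(0)=0$, are governed by families of kernels with finitely many
parameters. We prove that this phenomenon characterizes such problems.
An algebra of bounded holomorphic functions on a connected complex
manifold admits a real-analytic, finite-parameter Pick family of scalar
or matrix-valued kernels if and only if it is a subalgebra of finite
codimension in $H^\infty(R)$ for a finite bordered Riemann surface $R$.
The least number of parameters is the first Betti number of $R$ plus
twice the codimension. In particular, no such family exists for a
bounded domain in two or more variables.
\end{abstract}

\maketitle

\section{Introduction}

A Nevanlinna-Pick problem on the unit disk $\D$ is given by data
\begin{equation}\label{data}
(z_1,w_1),\dots,(z_n,w_n),
\end{equation}
and a solution is a holomorphic function $f$ with $\|f\|_\infty\le1$ and
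$f(z_i)=w_i$. By Pick's theorem a solution exists exactly when the
matrix
\begin{equation}\label{pick}
\big[(1-w_i\overline{w_j})K(z_i,z_j)\big]_{i,j=1}^n
\end{equation}
is positive-semidefinite for the Szeg\H{o} kernel $K$. Abrahamse
\cite{Ab} showed that this test remains valid on a planar domain with
$g$ holes, provided that $K$ runs through a family with $g$ real
parameters. Davidson-Paulsen-Raghupathi-Singh found the same behavior in
the algebra $H^\infty_1=\{f\in H^\infty(\D)\colon f'(0)=0\}$.

\begin{theorem}[\cite{DPRS}]\label{T:DPRS}
The problem \eqref{data} has a solution in $H^\infty_1$ if and only if
\eqref{pick} is positive-semidefinite for all the kernels
\[
K(y,z)=(\alpha+\beta y)\overline{(\alpha+\beta z)}
+\frac{y^2\overline z^2}{1-y\overline z},\qquad |\alpha|^2+|\beta|^2=1.
\]
\end{theorem}

Up to a common phase, this family has two real parameters.
Ball-Bolotnikov-ter Horst \cite{BBH} extended Theorem \ref{T:DPRS} to
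matrix-valued data, in parallel with Ball's extension \cite{Ba} of
Abrahamse's theorem. They proposed the constrained problem as a
prototype for interpolation on planar domains, on varieties and on the
polydisk. Many theorems of this form are now known
\cite{Ra,DH,JKM,DS,BS}.

Every uniform algebra has a Pick theorem if one may use the kernels of
all measures \cite{CLW}, and Agler's theorem on the bidisk uses an
infinite-dimensional family \cite{AM}. What distinguishes Abrahamse's
theorem and Theorem \ref{T:DPRS} is that \emph{finitely many parameters}
suffice. In this paper we determine the algebras for which this happens,
and how many parameters each one needs.

Throughout, $\Omega$ is a connected complex manifold of dimension $m$.
We fix a unital subalgebra $\cA$ of $H^\infty(\Omega)$, with the
supremum norm, which contains a nonconstant function and is closed under
bounded pointwise limits. It need not separate points. The problem is the
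following.

\medskip
{\bf NP:} {\em Given $z\in\Omega^n$ and $w\in\C^n$, find $f\in\cA$ with
$\|f\|\le1$ and $f(z_i)=w_i$ for $i=1,\dots,n$.}
\medskip

Write $\|w\|_z\in[0,\infty]$ for the least norm of an interpolant in
$\cA$. The problem is \emph{extremal} if $\|w\|_z=1$. It is
\emph{minimal} if it is extremal and deleting any one condition makes
the least norm smaller than $1$.

A \emph{kernel} is a positive kernel $K(y,z)$ on $\Omega$ with values in
the $\ell\times\ell$ matrices, holomorphic in $y$ and $\overline z$. Let
$\cH(K)$ be its Hilbert space and put $K_zc=K(\cdot,z)c$ for
$c\in\C^\ell$. We call $K$ \emph{admissible} if its Pick condition is
necessary for interpolation with matrix-valued data. That is, the map
taking $g\in\cA$ to the multiplication operator $M_g$ on $\cH(K)$ is
completely contractive. Kernels of Hardy spaces and of their
$\cA$-invariant subspaces are admissible. We say that $K$ \emph{detects}
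an extremal problem if there are $c_i\in\C^\ell$ for which both
\begin{equation}\label{uv}
u=\sum_{i}\overline{w_i}K_{z_i}c_i
\qquad\text{and}\qquad v=\sum_{i}K_{z_i}c_i
\end{equation}
are unit vectors. When $[K(z_i,z_j)]$ is invertible, this means that
\eqref{pick} is singular.

A \emph{family with $d$ parameters} consists of admissible kernels
$K^\theta$ of a fixed size $\ell$, indexed by a second countable
real-analytic manifold $\Theta$ of dimension at most $d$, with
$K^\theta(y,z)$ real-analytic in $(\theta,y,z)$.
\begin{itemize}
\item It is a \emph{Pick family} if every extremal problem is detected by
one of its members. A problem with $\|w\|_z<\infty$ is then solvable if
and only if all the matrices \eqref{pick} are positive-semidefinite.
\item It is a \emph{generic Pick family} if, for all sufficiently large
$n$, it detects every minimal problem whose tuple of nodes lies outside
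some meager subset of $\Omega^n$.
\end{itemize}
The second requirement is much weaker than the first. By compactness, it
follows from the usual positivity criterion whenever $\Theta$ is compact
and all $K^\theta(z,z)$ are invertible on a common dense open set. Some
such closedness condition is needed in order to count parameters, since
a dense line in Abrahamse's torus satisfies the positivity criterion.

A \emph{finite Riemann surface} $R$ is the interior of a compact
connected bordered surface $\overline R$ with nonempty boundary. A
\emph{constrained algebra} on $R$ is a unital subalgebra $\cB$ of
$H^\infty(R)$ which contains all functions vanishing on some finite
effective divisor $\fc$ in $R$. With $b_1$ denoting the first Betti
number, set
\[
\kappa(\cB)=b_1(R)+2\dim\big(H^\infty(R)/\cB\big).
\]
We say that $\cA$ is \emph{realized} by $\cB$ if there is a holomorphic
map $\pi\colon\Omega\to R$ such that $g\mapsto g\circ\pi$ is an isometric
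isomorphism of $\cB$ onto $\cA$. Our main results are the following.

\begin{theorem}\label{T:1}
If $\cA$ has a generic Pick family with finitely many parameters, then
$\cA$ is realized by a constrained algebra on a finite Riemann surface.
\end{theorem}

\begin{theorem}\label{T:2}
Suppose that $\cA$ is realized by a constrained algebra $\cB$. Then
$\cA$ has a Pick family of scalar kernels with $\kappa(\cB)$ parameters.
Every generic Pick family for $\cA$, of any size $\ell$, has at least
$\kappa(\cB)$ parameters.
\end{theorem}

Thus \emph{$\cA$ has a Pick family with $d$ parameters if and only if it
is realized by a constrained algebra with $\kappa\le d$.}

\begin{corollary}\label{C:1}
\begin{enumerate}
\item Up to realization, countably many kernels of a fixed size suffice
only for $H^\infty(\D)$. One parameter adds exactly the annuli. Two
parameters add exactly the triply connected domains, the tori with one
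hole, and the subalgebras of $H^\infty(\D)$ defined by $f'(0)=0$ or by
$f(0)=f(\lambda)$.
\item If $\Omega$ is a bounded domain in $\C^m$ with $m\ge2$, then
$H^\infty(\Omega)$ has no generic Pick family with finitely many
parameters.
\item Let $\Omega$ be a Riemann surface whose points are separated by
$H^\infty(\Omega)$. This algebra has a Pick family with $d$ parameters if
and only if $\Omega$ is an open subset of a finite surface $R$ with
$b_1(R)\le d$ to which all its bounded holomorphic functions extend.
\item Let $B$ be a nonconstant inner function. If $B$ is a finite
Blaschke product, then $\C+BH^\infty(\D)$ needs exactly $2\deg B-2$
parameters. Otherwise no finite number suffices.
\end{enumerate}
\end{corollary}

The existence half of Theorem \ref{T:2} is essentially known. It follows
the duality argument of \cite{Ab,DPRS,Ra}, and we include a short proof
to obtain the exact count. The new results are Theorem \ref{T:1} and the
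lower bound.

The closest converse results that we know concern a single complete Pick
kernel. Hartz \cite{Ha} showed that it is essentially the Szeg\H{o}
kernel if all multiplication operators are hyponormal, and Kojin
\cite{Ko} obtained this conclusion when the multiplier norm is the
supremum norm. For matrix-valued data, the size of the necessary family
has been studied in particular algebras \cite{Mc,DPRS,BS}. For scalar
data at \emph{fixed} nodes on an annulus, two kernels suffice \cite{FV}.
Our arguments therefore have to move the nodes.

The idea of the proof is as follows. If there are only $d$ parameters,
one kernel must detect a set of problems of codimension $d$. The kernel
depends antiholomorphically on the nodes, while the solutions are
unimodular in a normal dilation. Together these facts force one solution
$f$ to remain extremal as the nodes move almost freely. Its Pick kernel
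then has a part of finite rank, and $f$ exhibits $\cA$ as an algebra on a
finite branched cover of the disk. This last step is in the spirit of the
theory of distinguished varieties \cite{AM2,AM3}.

Sections \ref{S:1} and \ref{S:2} prove Theorems \ref{T:1} and \ref{T:2}.
Section \ref{S:3} proves Corollary \ref{C:1} and shows that the results
persist when kernels carried by subvarieties are added to the family.

\section{Proof of Theorem \ref{T:1}}\label{S:1}

In this section we fix a generic Pick family with $d$ parameters and size
$\ell$. Let $n_0\ge2$ be such that its defining property holds for
$n\ge n_0$.

\subsection{Preliminaries}

The unit ball of $\cA$ is compact under locally uniform convergence. If
$f$ is a nonconstant member of this ball and $\Phi\in H^\infty(\D)$, then
$\Phi\circ f\in\cA$.

The nodes of a minimal problem are separated by $\cA$, and hence by a
single function in $\cA$. Lagrange interpolation by polynomials in that
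function shows that $\|w\|_z$ is continuous near such nodes. Therefore
\[
\cU_n=\big\{(z,w)\colon 0<\|w\|_z<\infty\text{ and }
(z,w/\|w\|_z)\text{ is minimal}\big\}
\]
is open in $\Omega^n\times\C^n$. We call $(z,w/\|w\|_z)$ the
\emph{normalized} problem.

Let $K$ be admissible. By Arveson's dilation theorem \cite{Ar} there is a
unital $*$-representation $\rho$ of $C_b(\Omega)=C(\beta\Omega)$, on a
space containing $\cH(K)$, whose compression to $\cH(K)$ sends $g\in\cA$
to $M_g$.

Suppose that $K$ detects an extremal problem with solution $f$, and let
$u,v$ be as in \eqref{uv}. Then $M_f^*v=u$, so $\langle fu,v\rangle=1$ and
\begin{equation}\label{fuv}
\rho(f)u=fu=v.
\end{equation}
In particular the solution is unique. The functional
\[
g\mapsto\langle gu,v\rangle=\sum_i\gamma_ig(z_i),\qquad
\gamma_i=\langle u(z_i),c_i\rangle=\langle u,K_{z_i}c_i\rangle,
\]
has norm one and equals $1$ at $f$. If the problem is minimal, no
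$\gamma_i$ can vanish, so
\begin{equation}\label{nonzero}
u(z_i)\ne0\quad\text{and}\quad K_{z_i}c_i\ne0\qquad\text{for all }i.
\end{equation}
The solution of a minimal problem with $n\ge2$ is nonconstant.

\begin{lemma}\label{L:large}
Let $a\in\Omega$ and $0<\varepsilon<1$. There are arbitrarily large
finite sets $F$, and numbers $\sigma>1-\varepsilon$, such that the problem
$f|_F=0$, $f(a)=\sigma$ is minimal.
\end{lemma}

\begin{proof}
Let $\sigma(F)$ be the maximum of $|g(a)|$ over all $g$ in the unit ball
of $\cA$ that vanish on $F$. Taking products gives
$\sigma(F\cup F')\ge\sigma(F)\sigma(F')$.

Choose $g\in\cA$ with $\|g\|=1$ and $g(a)=0$. For $0<\eta<\varepsilon/2$
let $O=\{|g|>1-\eta\}$. Composing $g$ with disk automorphisms shows that
$\sigma(\{z\})>1-\eta$ for $z\in O$. Let $F_j$ consist of the first $j$
terms of a dense sequence in $O$. Then $\sigma(F_j)\to0$ by compactness.
For the first $j$ with $\sigma(F_j)\le1-\varepsilon/2$ we have
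$\sigma(F_j)>1-\varepsilon$.

Choose $F\subset F_j$ minimal under inclusion with
$\sigma(F)=\sigma(F_j)$. The corresponding problem is minimal. Since
$(1-\eta)^{|F|}\le1-\varepsilon/2$, the set $F$ is large when $\eta$ is
small.
\end{proof}

\begin{lemma}\label{L:select}
Let $n\ge n_0$, and let $Y\subset\cU_n$ be a nonempty real-analytic
submanifold whose projection to $\Omega^n$ is an open map. On some
nonempty open subset of $Y$, the function $\|w\|_z$ is real-analytic, and
there are real-analytic maps $\theta$ and $c=(c_i)$ such that $K^\theta$
detects the normalized problem by means of $c$.
\end{lemma}

\begin{proof}
Exhaust $\Theta$ by compact subanalytic sets $\Theta_j$. For $(z,w)\in Y$
form $u,v$ as in \eqref{uv}. Always $\|u\|\le\|w\|_z\|v\|$, and detection
means equality with $\|v\|=1$.

Let $Y_j$ be the set of points where this occurs for some
$\theta\in\Theta_j$ and $|c|\le j$. The sets $Y_j$ are closed and their
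union has meager complement. So some $Y_j$ contains a closed coordinate
cube. On that cube,
\[
\|w\|_z=\max\{\|u\|\colon\theta\in\Theta_j,\ |c|\le j,\ \|v\|=1\}.
\]
Hence this function and the set of maximizers are globally subanalytic in
local coordinates. A globally subanalytic family of nonempty sets has a
globally subanalytic selection, and globally subanalytic maps are
real-analytic on a dense open set \cite{DM}.
\end{proof}

\subsection{Moving the nodes while the solution stays fixed}

Let $S$ be the unit sphere of $\C^n$, and put $d_1=2d+2$.

\begin{proposition}\label{P:move}
Let $n\ge n_0$, and let $Y$ be a nonempty open subset of
$\cU_n\cap(\Omega^n\times S)$. There are a member $K$ of the family and a
solution $f$ of the normalized problem at some point of $Y$ with the
following property. On some real-analytic submanifold $C'\subset\Omega^n$
of real codimension at most $d_1$, there are real-analytic functions $c_i$
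such that $K_{z_i}c_i\ne0$ for all $i$ and
\begin{equation}\label{relation}
(I-M_fM_f^*)^{1/2}\sum_iK_{z_i}c_i=0.
\end{equation}
\end{proposition}

\begin{proof}
Apply Lemma \ref{L:select}, and take a fiber of $\theta$ through a point
where its rank is locally constant. We obtain a single kernel $K$ and a
connected real-analytic manifold $C$ of minimal problems $(z(t),w(t))$,
all detected by $K$, with
\[
\dim C\ge2mn+2n-1-d.
\]
The map $t\mapsto(z(t),w(t))$ is an immersion, and the vectors $u_t,v_t$
depend real-analytically on $t$. Let $f_t$ be the solution. By
\eqref{fuv} and \eqref{nonzero}, $f_t(y)$ is real-analytic in $(t,y)$ for
$y$ near the nodes.

Fix a point of $C$ and omit it from the notation. For a real tangent
vector $\xi$, let $\partial_\xi$ denote differentiation in $t$. In
particular, $(\partial_\xi f)(z_i)$ is computed with the point $z_i$ held
fixed.

\smallskip
\emph{Step 1: the derivative in the dilation.}
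Let $\mu$ be the spectral measure of $u$ for $\rho$. Identify $L^2(\mu)$
with the closure of $\rho(C_b(\Omega))u$, writing $xu$ for the vector
corresponding to $x$. Let $Q$ be the projection onto this reducing
subspace. By \eqref{fuv}, $|f|=1$ $\mu$-a.e. Along a curve
$\tau\mapsto t(\tau)$ tangent to $\xi$, the same formula gives
\[
\rho(f_\tau-f)u=Q\big[(v_\tau-v)-\rho(f)(u_\tau-u)\big]
-\rho(f_\tau-f)Q(u_\tau-u).
\]
Thus $f_\tau\to f$ boundedly in $\mu$-measure, and the last term is
$o(\tau)$. Consequently $(f_\tau-f)/\tau$ converges in $L^2(\mu)$ to a
function $x_\xi$ with
\begin{equation}\label{x}
x_\xi u=Q\big(\partial_\xi v-\rho(f)\partial_\xi u\big).
\end{equation}
Since $|f_\tau|\le1=|f|$ a.e.\ for both signs of $\tau$,
\begin{equation}\label{imag}
\overline f\,x_\xi\ \text{ is purely imaginary $\mu$-a.e.}
\end{equation}
The projection of $x_\xi u$ onto $\cH(K)$ is the function
$(\partial_\xi f)u$. So $x_\xi=0$ implies that $\partial_\xi f$ vanishes
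identically near the nodes.

\smallskip
\emph{Step 2: an orthogonality relation.}
Let $V=\sum_i\ran K_{z_i}$, and let $T$ be the space of tangent vectors
$\xi$ with $(\partial_\xi f)(z_i)=0$ for all $i$. We claim that
\begin{equation}\label{orth}
x_\xi u\perp V+\rho(f)V\qquad\text{for }\xi\in T.
\end{equation}
Let $b\in V$ and $g\in\cA$. Both $\langle\rho(g)u,b\rangle$ and
$\langle\rho(g)b,v\rangle$ are fixed linear combinations of the values
$g(z_i)$. Take $g=(f_\tau-f)/\tau$ and let $\tau\to0$. The first
expression gives $\langle x_\xi u,b\rangle=0$. By \eqref{imag}, the
second gives
\[
0=\langle b,\overline{x_\xi}fu\rangle=-\langle b,\overline fx_\xi u\rangle
=-\langle\rho(f)b,x_\xi u\rangle.
\]
This proves \eqref{orth}.

\smallskip
\emph{Step 3: complex directions.}
Suppose that $\xi,\xi'\in T$ and $\partial_{\xi'}z=i\,\partial_\xi z$.
Since $K_z$ is antiholomorphic in $z$, the derivatives of the $K_{z_i}$
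cancel in $\partial_\xi u-i\partial_{\xi'}u$ and in
$\partial_\xi v-i\partial_{\xi'}v$. These two vectors therefore lie in
$V$. By \eqref{x}, $(x_\xi-ix_{\xi'})u$ lies in $Q(V+\rho(f)V)$. It is in
the range of $Q$ and is orthogonal to $V+\rho(f)V$ by \eqref{orth}, so it
is zero. Hence $\overline fx_\xi=i\overline fx_{\xi'}$. The left side is
imaginary and the right side is real, so $x_\xi=0$.

\smallskip
\emph{Step 4: counting dimensions.}
We have $\dim T\ge2mn-1-d$. Differentiating $w_i(t)=f_t(z_i(t))$ shows
that $\xi\mapsto\partial_\xi z$ is injective on $T$. Its image $L$ has
real codimension at most $d+1$, so $L\cap iL$ has real codimension at
most $d_1$. By Step 3, at every point of $C$ the space
$\{\xi\colon\partial_\xi f\equiv0\}$ has dimension at least $2mn-d_1$.

Shrink $C$, and choose finitely many points $y_k$ near $z_1$ for which
the largest rank of $t\mapsto(f_t(y_k))_k$ is as large as possible. Take
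a connected local fiber through a point of largest rank. By maximality,
$f_t(y)$ is constant on this fiber for every $y$ near $z_1$. Hence
$f_t=f$ is constant on it. The fiber has dimension at least $2mn-d_1$,
and $t\mapsto z(t)$ immerses it in $\Omega^n$. A small piece of its image
is the required $C'$, because $\|M_f^*v_t\|=\|v_t\|$ is equivalent to
\eqref{relation}.
\end{proof}

\subsection{A Pick kernel of finite rank}

Call a nonconstant $f$ in the unit ball of $\cA$ \emph{finite} if there
is an integer $N$ with the following property. For every $g$ in the unit
ball of $\cA$ there is an $N\times N$ Schur-class function $G$ on $\D$
such that
\begin{equation}\label{det}
\det\big(gI_N-G\circ f\big)=0\quad\text{on }\Omega.
\end{equation}
Put $d_2=2(m+\ell)d_1$ and $n_1=\max(n_0,d_1+d_2+1)$.

\begin{proposition}\label{P:finite}
If $n\ge n_1$, the function $f$ of Proposition \ref{P:move} is finite.
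\end{proposition}

\begin{proof}
Put $p_z=(I-M_fM_f^*)^{1/2}K_z$. This operator function is
antiholomorphic, and $\sum_ip_{z_i}c_i=0$ on $C'$. Shrink $C'$ and choose
a set $I$ of at most $d_1$ indices such that the remaining nodes, which
we call \emph{free}, define a submersion $C'\to\Omega^{n-|I|}$.

Let $J_z$ be the sum of the ranges of $p_z$ and of its first derivatives
with respect to $\overline z$. For a finite-dimensional subspace
$E\subset\cH(K)$, let
\[
r(E)=\max_z\dim(J_z+E)/E.
\]
This maximum is attained off a proper analytic set. Fix $E$ for which
$r=r(E)$ is least. Then $r(E')=r$ for every finite-dimensional
$E'\supset E$. Choosing the free nodes one at a time, we see that on a
dense open set of tuples the spaces $(J_{z_i}+E)/E$, $i\notin I$, have
dimension $r$ and are linearly independent. Shrink $C'$ so that this
holds throughout.

The quantities $(z_i,c_i)_{i\in I}$ comprise at most $d_2$ real
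variables. Fixing them at a point of locally constant rank gives a
connected submanifold $C''\subset C'$ of codimension at most $d_2$. On
$C''$ the sum $\sum_{i\notin I}p_{z_i}c_i$ is constant. The derivative of
its $i$-th term lies in $J_{z_i}$, so by independence each such
derivative lies in $E$. Thus, on $C''$, all the vectors $p_{z_i}c_i$ with
$i\notin I$ lie in one finite-dimensional space $E_1$.

There are more than $d_2$ free nodes. A subspace of codimension at most
$d_2$ in a direct sum of more than $d_2$ spaces projects onto at least
one summand. Hence some free node covers an open subset of $\Omega$ as we
move in $C''$. At every point $z$ of that subset there is a vector $c$
with $p_zc\in E_1$ and $K_zc\ne0$. Near a point where $p_z$ has locally
constant rank modulo $E_1$, we can choose $c=c(z)$ antiholomorphically,
say on a ball $O$.

The scalar kernel $k(y,z)=\langle K_zc(z),K_yc(y)\rangle$ on $O$
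satisfies
\[
\big(1-f(y)\overline{f(z)}\big)k(y,z)
=\langle p_zc(z),p_yc(y)\rangle=P(y)P(z)^*
\]
for a nonzero holomorphic row $P$ of length $N=\dim E_1$. For $g$ in the
unit ball of $\cA$, admissibility says that
\[
\frac{P(y)P(z)^*-g(y)P(y)P(z)^*\overline{g(z)}}{1-f(y)\overline{f(z)}}
\]
is a positive kernel on $O$. By Leech's theorem, that is, the tangential
Nevanlinna-Pick theorem \cite[Chapter 8]{AM}, there is a Schur-class $G$
with $gP=P\cdot(G\circ f)$ on $O$. This gives \eqref{det} on $O$, and
hence on $\Omega$.
\end{proof}

By Lemma \ref{L:large}, finite functions exist. Moreover, \emph{every
minimal problem with at least $n_1$ nodes is a limit of problems that
have finite solutions.}

\subsection{The Riemann surface}

Fix a finite function $f$.

\begin{proposition}\label{P:surface}
There are a connected Riemann surface $R$, a holomorphic map
$\pi\colon\Omega\to R$, and an algebra $\cB\subset H^\infty(R)$ such that
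composition with $\pi$ is an isometric isomorphism of $\cB$ onto $\cA$.
Identifying the two algebras, we have the following.
\begin{enumerate}
\item Every finite function is a proper map of $R$ onto $\D$.
\item If $q$ is the degree of $f$, some $h\in\cB$ takes $q$ distinct
values on some fiber of $f$. For any such $h$, its discriminant
$\Delta\in H^\infty(\D)$ along the fibers of $f$ satisfies
\begin{equation}\label{cond}
(\Delta\circ f)\,H^\infty(R)\subset\cB.
\end{equation}
\end{enumerate}
\end{proposition}

\begin{proof}
Composition with $f$ embeds the field $\cM$ of meromorphic functions on
$\D$ in the field of meromorphic functions on $\Omega$. By \eqref{det},
every element of $\cA$ has degree at most $N$ over $\cM$. Choose $h\in\cA$
of largest degree $q$. For $g\in\cA$, some $h+\lambda g$ with
$\lambda\in\C$ generates $\cM(h,g)$. Hence $\cA\subset\cM(h)$.

Let $R$ be the Riemann surface of the minimal polynomial of $h$
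\cite[\S8]{Fo}. It is connected, it carries a proper map
$\widetilde f\colon R\to\D$ of degree $q$, and its field of meromorphic
functions is isomorphic to $\cM(h)$. Let $\widetilde g$ correspond to
$g\in\cA$. Equation \eqref{det} passes to $R$, so $\widetilde g$ is
holomorphic and $\|\widetilde g\|\le\|g\|$.

Where $\Delta\circ f\ne0$, the pair $(f(z),h(z))$ determines a point
$\pi(z)\in R$. Since $\widetilde f$ is proper, Riemann's extension theorem
extends $\pi$ holomorphically to $\Omega$. We have
$g=\widetilde g\circ\pi$, and hence $\|\widetilde g\|=\|g\|$.

Let another finite function give the surface $R_1$. The algebraic
relations used to construct the map $\Omega\to R_1$ hold on the open set
$\pi(\Omega)$, and so on all of $R$. The same construction therefore gives
a map $R\to R_1$ compatible with the algebra. By symmetry there is such a
map $R_1\to R$. On each surface the algebra separates points off a
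discrete set, so these maps are mutually inverse. This proves (1).

For (2), let $x\in H^\infty(R)$. On the fibers of $f$ where $\Delta\ne0$,
solve $x=\sum_{j<q}b_jh^j$ by Cramer's rule. Each $\Delta b_j$ is a
bounded symmetric function of the points of the fiber, so it extends to a
function in $H^\infty(\D)$. Thus $(\Delta\circ f)x\in\cB$.
\end{proof}

At this stage $R$ could have infinite genus, and $\cB$ could have infinite
codimension. A second finite function will exclude both possibilities.

\begin{proposition}\label{P:dense}
Every $g\in\cB$ with $\|g\|<1$ is a locally uniform limit of finite
functions.
\end{proposition}

\begin{proof}
Choose a disk $U\subset\pi(\Omega)$ on which $f$ is a coordinate and
$\Delta\circ f\ne0$, and a smaller disk $U'\Subset U$.

We first show that an extremal problem with distinct nodes $a_i\in U$ has
only one solution. Let $f_1,f_2$ be solutions and put $x=f_1-f_2$. By
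duality there is a functional $\Lambda=\sum\gamma_i\delta_{a_i}$ of norm
one on $\cB$ with $\Lambda(f_1)=\Lambda(f_2)=1$. Say $\gamma_1\ne0$.
Represent $\Lambda$ by a measure $\nu$ of norm one on $\beta R$. On the
support of $\nu$ we have $f_1=f_2$ and $|f_1|=1$. If this support meets
$R$, then $f_1$ and $f_2$ are the same unimodular constant.

So assume that the support misses $R$, and suppose that $x\not\equiv0$.
Let $j$ be the order of $x$ at $a_1$, and set
\[
y=\prod_{i\ne1}\big(f-f(a_i)\big)\cdot
\left(\frac{\prod_b\big(h-h(b)\big)}{f-f(a_1)}\right)^{j},
\]
where $b$ runs over the other points of the fiber of $f$ through $a_1$.
The function $y$ is bounded outside a compact set. Moreover $xy$ is
holomorphic, is nonzero at $a_1$, and vanishes at the other nodes. By
\eqref{cond}, $(\Delta\circ f)xy\in\cB$. This function vanishes on the
support of $\nu$, yet $\Lambda$ does not annihilate it. The contradiction
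proves uniqueness.

Now choose distinct points $a_0,a_1,\dots$ in $U'$. Among the functions
in the unit ball of $\cB$ that agree with $g$ at $a_1,\dots,a_j$, let
$g_j$ maximize the real part of the value at $a_0$. The values of $g_j$
at $a_0,\dots,a_j$ form an extremal problem. By compactness and the
identity theorem, $g_j\to g$. Let $\Pi_j$ be a minimal subproblem. Its
only solution is $g_j$.

The number of nodes of $\Pi_j$ tends to infinity. Otherwise, along a
subsequence, we could interpolate $g_j-g$ at those nodes by polynomials in
$f$ of bounded degree. By Cauchy's formula for divided differences, these
polynomials tend uniformly to zero. Adding them to $g$ would solve $\Pi_j$
with norm less than $1$.

For large $j$, therefore, $\Pi_j$ is a limit of problems with finite
solutions. By compactness and uniqueness, those solutions converge to
$g_j$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:1}]
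Apply Proposition \ref{P:dense} to a small multiple of $h$. We obtain a
finite function $f'$ that takes $q$ distinct values on some fiber of $f$.
Let $s_j(\zeta)$ be the elementary symmetric functions of the values of
$f'$ on $f^{-1}(\zeta)$. Since $f$ and $f'$ are both proper, these values
tend to the unit circle as $|\zeta|\to1$. Hence $s_q$ is a finite Blaschke
product, and $s_j=s_q\overline{s_{q-j}}$ a.e.\ on the circle. By
reflection, every $s_j$ is rational.

The discriminant $\Delta'$ of $f'$ is therefore a nonzero rational
function, and $f$ has finitely many branch points. Over a thin annulus
$r<|\zeta|<1$, the surface $R$ is thus a finite union of annuli. So $R$ is
a finite Riemann surface.

Write $\Delta'=B\varphi$, where $B$ is a finite Blaschke product and
$\varphi$ is a rational function without zeros in $\D$. As $r\uparrow1$,
the quotient $\varphi(\zeta)/\varphi(r\zeta)$ tends to $1$ boundedly on
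$\D$. Apply \eqref{cond} for $f'$ to $x/\varphi(rf)$ and pass to the
limit. We obtain $(B\circ f)x\in\cB$ for every $x\in H^\infty(R)$. Hence
$\cB$ contains all functions vanishing on the divisor of $B\circ f$.
\end{proof}

\section{Proof of Theorem \ref{T:2}}\label{S:2}

Let $\cA$ be realized by the constrained algebra $\cB$ on $R$, with
divisor $\fc$, and write $\kappa=\kappa(\cB)$.

\subsection{Preliminaries}

Say that a function holomorphic near the support of $\fc$ \emph{satisfies
the constraints} if its jet on $\fc$ is the jet of a function in $\cB$.
These jets form a finite-dimensional unital algebra. The property is
therefore preserved by products, by exponentials, and by reciprocals of
functions that do not vanish on $\fc$. Put $\cB_0=\cB\cap C(\overline R)$.

We use the standard Hardy space theory of finite surfaces \cite{Ro,Vo}.
The F.\ and M.\ Riesz theorem takes the following form.

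\medskip
{\bf (R)} {\em Suppose that a measure $\nu$ on $\partial R$ satisfies
$\int g\,d\nu=\sum\gamma_ig(a_i)$ for $g\in\cB_0$. Then $\nu$ is the
boundary value of a meromorphic differential, of class $H^1$ near
$\partial R$, with poles bounded by $\fc+\sum a_i$. The formula persists
for $g\in\cB$. If $\nu$ is real, the differential continues
meromorphically to the double of $R$.}
\medskip

Let $\cN$ be the space of real measures on $\partial R$ that annihilate
$\cB_0$.

\begin{lemma}\label{L:N}
The space $\cN$ has dimension $\kappa$. If a real integrable function on
$\partial R$ annihilates $\cN$, then its Poisson integral is the real part
of a holomorphic function that satisfies the constraints.
\end{lemma}

\begin{proof}
The Poisson integral is the real part of a holomorphic function exactly
when $b_1(R)$ periods vanish. On this subspace the constraints impose
$\dim(H^\infty(R)/\cB)$ complex conditions. Extending the latter by the
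Hahn-Banach theorem, we obtain $\kappa$ independent real functionals,
continuous on $L^1(\partial R)$. They annihilate $\operatorname{Re}\cB_0$.
Conversely, smooth functions in their common kernel belong to
$\operatorname{Re}\cB_0$, and are dense in the continuous functions of that
kernel. So these functionals form a basis of $\cN$.
\end{proof}

\subsection{Construction of a Pick family}

Let $\lambda$ be arc length on $\partial R$. Choose smooth real functions
$\psi_1,\dots,\psi_\kappa$ dual to a basis of $\cN$, and put
$W_\theta=\exp(\sum\theta_j\psi_j)$ for $\theta\in\R^\kappa$. Let
$\cH_\theta$ be the space of functions in $H^2(R)$ that satisfy the
constraints, with the norm of $L^2(W_\theta\lambda)$. Its kernel
$K^\theta$, pulled back by $\pi$, is admissible. We have
$K^\theta_z=T_\theta^{-1}K^0_z$, where $T_\theta$ is the compression to
$\cH_0$ of multiplication by $W_\theta$. So the family is real-analytic.

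Consider an extremal problem with solution $f$, and put $a_i=\pi(z_i)$.
There is a functional $\Lambda=\sum\gamma_i\delta_{a_i}$ of norm one on
$\cB$ with $\Lambda(f)=1$. By the Hahn-Banach theorem and (R), it is
represented by a differential $\eta$ of total variation at most $1$. Then
$f\eta=|\eta|$ is a probability measure and $|f|=1$ a.e.

The function $\log(|\eta|/\lambda)$ is integrable. Choose $\theta$ so that
$\log(|\eta|/\lambda)-\sum\theta_j\psi_j$ annihilates $\cN$. Lemma
\ref{L:N} gives an outer function $u\in\cH_\theta$ with
$|u|^2W_\theta\lambda=|\eta|$. Since $u$ is outer and $1/u$ satisfies the
constraints, $u\cB$ is dense in $\cH_\theta$.

Put $v=fu$. For $g\in\cB$,
\[
\langle gu,v\rangle=\int g\overline f\,|\eta|=\int g\eta
=\sum_i\gamma_ig(a_i).
\]
By density, $v$ is a linear combination of the kernel functions at the
nodes. Also $\|v\|=1$ and $M_f^*v=u$, because $M_f$ is an isometry. Thus
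$K^\theta$ detects the problem.

\subsection{The lower bound}

Suppose that we are given a generic Pick family with $d$ parameters and
size $\ell$. We show that $d\ge\kappa$.

\smallskip
\emph{Step 1: choice of problems.}
Choose $a\in\Omega$ with $\pi(a)$ outside the support of $\fc$. A function
in the unit ball of $H^\infty(R)$ whose modulus is close enough to $1$ at
a point near $\pi(a)$ has no zero on $\fc$. Lemma \ref{L:large} therefore
gives a minimal problem
\[
f(z_1)=\dots=f(z_n)=0,\qquad f(a)=\sigma>0,
\]
with $n>\max(n_0,\,2b_1(R)+2\deg\fc)$, such that the solutions of all
nearby problems have no zero on $\fc$. After a small perturbation, $\pi$
is a submersion at each $z_i$.

Apply Lemma \ref{L:select} to the manifold obtained by varying
$z_1,\dots,z_n,a$ and keeping the data $(0,\dots,0,1)$. Then take a
generic fiber of $(\theta,a)$. We obtain a fixed kernel $K$, a fixed point
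$a$, and a manifold $C\subset\Omega^n$ of codimension at most $d$ on which
$K$ detects the normalized problems.

For $t\in C$ let $f_t$ be the solution, regarded as a function on $R$.
Let $F_t=\sum_i\zeta_i$ be the divisor of the points $\zeta_i=\pi(z_i)$.
These points are distinct and lie outside $\fc$. We write $a$ also for
$\pi(a)$, and put $\fd=\fc+a$. The vectors $u_t$ all lie in $\ran K_a$.
Let $u_1,\dots,u_r$ be a basis of their span $L$, chosen from among them.

\smallskip
\emph{Step 2: the other zeros do not move.}
The map $\pi$ extends continuously to $\beta\Omega\to\overline R$. Let
$\mu_{x,y}$ be the image of the spectral measure of $\rho$ associated with
the vectors $x,y$. We have $|f_t|=1$ a.e.\ for the spectral measure of
$u_t$, whereas $|f_t|<1$ in $R$. Hence $\mu_{x,y}$ is carried by
$\partial R$ whenever $x\in L$.

For $x,y\in L$ and $g\in\cB_0$ we have
$\int g\,d\mu_{x,y}=g(a)\langle x,y\rangle$. By (R) and polarization,
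$\mu_{x,y}$ is a differential meromorphic on $\overline R$. Its poles are
bounded by $\fd$, and its residue at $a$ is $\langle x,y\rangle/2\pi i$.
So the matrix $\mathbf M=[\mu_{u_j,u_k}]$ has $\det\mathbf M\not\equiv0$.
Similarly, (R) shows that for $x\in L$ the measure $\mu_{x,v_t}$ is a
differential of class $H^1$ with poles bounded by $\fd+F_t$.

By \eqref{fuv}, $|\mu_{u_t,v_t}|\le\mu_{u_t,u_t}$. By (R),
$\int f_t\,d\mu_{u_t,v_t}=\langle f_tu_t,v_t\rangle=1$. It follows that
\[
f_t\,\mu_{u_t,v_t}=\mu_{u_t,u_t}\qquad\text{and}\qquad
|f_t|=1\ \text{ a.e.\ on }\partial R.
\]
The differential $\mu_{u_t,u_t}$ is meromorphic across $\partial R$, so its
factor $f_t$ has finitely many zeros and no singular inner part.
Consequently $-\log|f_t|$ is the sum of the Green's functions $G$ at the
zeros of $f_t$, and $f_t$ is analytic on $\overline R$.

Since $f_t$ is now known to be continuous on $\overline R$, equation
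\eqref{fuv} gives $\mu_{u_j,v_t}=\mu_{u_j,u_t}/f_t$ for every $j$. The
column $(\mu_{u_j,u_t})_j$ is $\mathbf M$ applied to a nonzero constant
vector. By Cramer's rule, $(\det\mathbf M)/f_t$ has poles bounded by
$r\fd+F_t$. Therefore
\[
0\le\dv f_t-F_t\le\dv(\det\mathbf M)+r\fd.
\]
So there are only finitely many possibilities for the divisor
$\dv f_t-F_t$. The solution $f_t$ depends continuously on $t$, so each
possibility occurs on a closed subset of $C$. Passing to an open subset,
we may assume that this divisor is independent of $t$.

\smallskip
\emph{Step 3: the residue conditions.}
The Green's function formula and the normalization $f_t(a)>0$ show that
$f_t$ depends real-analytically on $t$. For a tangent vector $\xi$ put
$\chi=(\partial_\xi f_t)/f_t$. Then
\[
\operatorname{Re}\chi=-\partial_\xi\sum_iG(\cdot,\zeta_i).
\]
Hence $\chi$ is meromorphic on $\overline R$ and purely imaginary on
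$\partial R$. Its only poles are at the $\zeta_i$, with principal parts
$-\partial_\xi\zeta_i/(\zeta-\zeta_i)$ in local coordinates. It satisfies
the constraints, because $\partial_\xi f_t$ and $1/f_t$ do.

Let $\omega\in\cN$. The residues of $\chi\omega$ on $\fc$ sum to zero,
and $\int_{\partial R}\chi\omega$ is purely imaginary. The residue theorem
gives
\[
\operatorname{Im}\sum_{i=1}^n\omega(\zeta_i)\,\partial_\xi\zeta_i=0.
\]
A nonzero $\omega\in\cN$ has at most $2b_1(R)-2+2\deg\fc$ zeros on the
double, so it cannot vanish at all the $\zeta_i$. As $\pi$ is a submersion
at the nodes, we have found $\dim\cN=\kappa$ independent real linear
conditions on the tangent space of $C$. Thus
$\kappa\le\operatorname{codim}C\le d$. This completes the proof of
Theorem \ref{T:2}. \qed

\section{Consequences and remarks}\label{S:3}

\subsection{Proof of Corollary \ref{C:1}}

For (1), list the pairs $(R,\cB)$ with $\kappa\le2$. A subalgebra of
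codimension one is given by $f'(a)=0$ or by $f(a)=f(b)$; see \cite{Ga}.

For (2), the coordinate functions cannot all factor through a holomorphic
map to a Riemann surface.

For (3), suppose that $H^\infty(\Omega)$ is realized by $\cB$. Then $\pi$
is injective. Also $H^\infty(R)\circ\pi\subset H^\infty(\Omega)$, which
forces $\cB=H^\infty(R)$. Conversely, if every bounded holomorphic
function extends to $R$, then restriction is an algebra isomorphism. It
preserves spectral radii and so is isometric.

For (4), a finite Blaschke product gives a constrained algebra of
codimension $\deg B-1$. Suppose conversely that $\C+BH^\infty(\D)$ is
realized on $R$. Since $z=(zB)/B$, we have $z=\varphi\circ\pi$ with
$\varphi$ meromorphic on $R$. All the functions $z^jB$ have norm one, so
$\varphi$ maps $R$ into $\D$. Then $\varphi\circ\pi$ is the identity, and
by the identity theorem so is $\pi\circ\varphi$. Thus $\pi$ is
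biholomorphic, the algebra has finite codimension in $H^\infty(\D)$, and
$B$ is a finite Blaschke product. \qed

\subsection{Kernels carried by subvarieties}

In several variables one naturally uses kernels that vanish off a curve.
Examples are the Szeg\H{o} kernels of the complex geodesics of the ball,
and the kernels of distinguished varieties in the bidisk \cite{JKM}. These
are not holomorphic on $\Omega$, but they are covered by our formulation.

Let $\Sigma$ be a second countable real-analytic manifold of dimension
$e$, and let $Z\subset\Sigma\times\Omega$ be a subanalytic set with
nowhere dense fibers $Z_s$. Enlarge a family with $d$ parameters by any
collection of positive kernels on which $\cA$ acts contractively, each
satisfying $K(z,z)=0$ off some $Z_s$. No regularity is required of these
kernels.

By \eqref{nonzero}, such a kernel detects a minimal problem only if all
the nodes lie in one $Z_s$. These tuples form a countable union of
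subanalytic sets of dimension at most $e+(2m-1)n$, which is meager in
$\Omega^n$ when $n>e$. So if the enlarged family detects every extremal
problem, the original family is a generic Pick family. Theorems \ref{T:1}
and \ref{T:2} then apply to it. In particular, adding such kernels does
not produce a finite-parameter Pick theorem for the ball or the polydisk.

\subsection{The hypotheses}

The supremum norm is essential. A single kernel governs interpolation by
multipliers of the Drury-Arveson space in every dimension \cite{AM}. That
kernel has no normal dilation, so \eqref{imag} is unavailable.

We do not know whether admissibility can be weakened to contractivity of
$g\mapsto M_g$. Nor do we know whether real-analytic dependence on the
parameters can be weakened to Lipschitz dependence.

\begin{thebibliography}{99}

\bibitem{Ab} M.~B. Abrahamse, \emph{The Pick interpolation theorem for
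finitely connected domains}, Michigan Math. J. 26 (1979), 195--203.

\bibitem{AM} J.~Agler and J.~E. McCarthy, \emph{Pick Interpolation and
Hilbert Function Spaces}, Grad. Stud. Math. 44, Amer. Math. Soc., 2002.

\bibitem{AM2} J.~Agler and J.~E. McCarthy, \emph{Distinguished varieties},
Acta Math. 194 (2005), 133--153.

\bibitem{AM3} J.~Agler and J.~E. McCarthy, \emph{Hyperbolic algebraic and
analytic curves}, Indiana Univ. Math. J. 56 (2007), 2899--2933.

\bibitem{Ar} W.~Arveson, \emph{Subalgebras of $C^*$-algebras}, Acta Math.
123 (1969), 141--224.

\bibitem{Ba} J.~A. Ball, \emph{A lifting theorem for operator models of
finite rank on multiply-connected domains}, J. Operator Theory 1 (1979),
3--25.

\bibitem{BBH} J.~A. Ball, V.~Bolotnikov and S.~ter Horst, \emph{A
constrained Nevanlinna-Pick interpolation problem for matrix-valued
functions}, Indiana Univ. Math. J. 59 (2010); arXiv:0809.2345.

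\bibitem{BS} G.~Ben Ayun and E.~Shamovich, \emph{Boundary representations
from constrained interpolation}, arXiv:2501.11027.

\bibitem{CLW} B.~Cole, K.~Lewis and J.~Wermer, \emph{Pick conditions on a
uniform algebra and von Neumann inequalities}, J. Funct. Anal. 107 (1992),
235--254.

\bibitem{DH} K.~R. Davidson and R.~Hamilton, \emph{Nevanlinna-Pick
interpolation and factorization of linear functionals}, Integral Equations
Operator Theory 70 (2011); arXiv:1008.1090.

\bibitem{DPRS} K.~R. Davidson, V.~I. Paulsen, M.~Raghupathi and D.~Singh,
\emph{A constrained Nevanlinna-Pick interpolation problem}, Indiana Univ.
Math. J. 58 (2009); arXiv:0711.2032.

\bibitem{DS} K.~R. Davidson and E.~Shamovich, \emph{Nevanlinna-Pick
families and singular rational varieties}, in: Oper. Theory Adv. Appl.
278, Birkh\"auser, 2020.

\bibitem{DM} L.~van den Dries and C.~Miller, \emph{Geometric categories and
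o-minimal structures}, Duke Math. J. 84 (1996), 497--540.

\bibitem{FV} S.~I. Fedorov and V.~L. Vinnikov, \emph{On the
Nevanlinna-Pick interpolation in multiply connected domains}, J. Math. Sci.
105 (2001), 2109--2126.

\bibitem{Fo} O.~Forster, \emph{Lectures on Riemann Surfaces}, Grad. Texts
in Math. 81, Springer, 1981.

\bibitem{Ga} T.~W. Gamelin, \emph{Embedding Riemann surfaces in maximal
ideal spaces}, J. Funct. Anal. 2 (1968), 123--146.

\bibitem{Ha} M.~Hartz, \emph{Nevanlinna-Pick spaces with hyponormal
multiplication operators}, Proc. Amer. Math. Soc. 143 (2015);
arXiv:1308.1130.

\bibitem{JKM} M.~T. Jury, G.~Knese and S.~McCullough,
\emph{Nevanlinna-Pick interpolation on distinguished varieties in the
bidisk}, J. Funct. Anal. 262 (2012); arXiv:1009.4144.

\bibitem{Ko} K.~Kojin, \emph{Complex structure that admits complete
Nevanlinna-Pick spaces of Hardy type}, arXiv:2403.02521.

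\bibitem{Mc} S.~McCullough, \emph{Isometric representations of some
quotients of $H^\infty$ of an annulus}, Integral Equations Operator Theory
39 (2001), 335--362.

\bibitem{Ra} M.~Raghupathi, \emph{Nevanlinna-Pick interpolation for
$\C+BH^\infty$}, Integral Equations Operator Theory 63 (2009);
arXiv:0803.1278.

\bibitem{Ro} H.~L. Royden, \emph{The boundary values of analytic and
harmonic functions}, Math. Z. 78 (1962), 1--24.

\bibitem{Vo} M.~Voichick, \emph{Ideals and invariant subspaces of analytic
functions}, Trans. Amer. Math. Soc. 111 (1964), 493--512.

\end{thebibliography}

\end{document}
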